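\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}

\begin{document}
\title{Positivity of Powers of the Gillis--Reznick--Zeilberger Rational Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $r\geq 2$ and $\beta>0$ we show that $(1-t_1-\cdots-t_r+ct_1\cdots t_r)^{-\beta}$ has no negative Taylor coefficient if and only if $c\leq\min\{(\beta+1)\cdots(\beta+r-1),\,(r-1)^{r-1}\}$. We also find the exact threshold when the factors of $t_1\cdots t_r$ are given arbitrary positive integer exponents, and we prove two related conjectures in four variables.
\end{abstract}

\section{Introduction}
The question of when a negative power of a polynomial has nonnegative Taylor coefficients begins with Szeg\H{o} (1933); Scott and Sokal (2014) recount its history. A much studied family is $(1-e_1+ce_r)^{-\beta}$, where $e_k$ is the $k$th elementary symmetric polynomial in $t_1,\ldots,t_r$. Askey and Gasper (1977) proved nonnegativity for $r=3$, $c=4$ and $\beta\geq(\sqrt{17}-3)/2$. Gillis, Reznick and Zeilberger (1983) gave an elementary proof of this, and conjectured nonnegativity for $r\geq4$, $c=r!$ and $\beta=1$ (the GRZ conjecture). By computer algebra, Kauers (2007) and Pillwein (2019) established the nonnegativity of the diagonal coefficients for $4\leq r\leq17$, which suffices by a reduction stated without proof in the 1983 paper. Yu (2019) proved the GRZ conjecture for all $r\geq8$ using real-rooted polynomials. Proposition~1 of the 1983 paper carries this over to $\beta\geq1$, with the same bound on $c$. For $\beta=1$ and $r\geq4$, Baryshnikov, Melczer, Pemantle and Straub (2018) showed that the diagonal coefficients are eventually positive when $c<(r-1)^{r-1}$ and take both signs infinitely often when $c>(r-1)^{r-1}$.

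We settle the problem for the whole family. For every $r\geq2$ and $\beta>0$, all coefficients of $(1-e_1+ce_r)^{-\beta}$ are nonnegative if and only if
\begin{equation}
\label{grz}
c\leq\min\left\{(\beta+1)(\beta+2)\cdots(\beta+r-1),\ (r-1)^{r-1}\right\},
\end{equation}
and then all of them are positive except possibly that of $t_1\cdots t_r$. The theorems of Askey and Gasper and of Yu are special cases. Our argument applies equally to any monomial $t_1^{\kappa_1}\cdots t_r^{\kappa_r}$ in place of $e_r$. We write each coefficient as a finite difference of a ratio of gamma functions, and convert it into a divided difference by the change of variable $j\mapsto-1/(j+a)$. We can then pass to logarithms, as is customary for completely monotonic gamma ratios (see Berg, \c{C}etinkaya and Karp 2020).

Section~2 contains the proof, which needs no computer calculation. In Section~3 we use a different method to prove that, for $r=4$, the functions $(1-e_1+2e_3+4e_4)^{-1}$ and $(1-e_1+\frac{64}{27}e_3)^{-1}$ have positive coefficients. This was conjectured by Kauers and Zeilberger (2008) and by Kauers (2007), respectively. That section relies on results of Straub and Zudilin (2015) about the diagonals.

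\section{Proof of Main Result}
We write $(x)_k=x(x+1)\cdots(x+k-1)$, $x_+=\max\{x,0\}$ and $\Delta f(j)=f(j+1)-f(j)$. For a vector $n$ of $r$ nonnegative integers, let $|n|=\sum_in_i$ and $t^n=\prod_it_i^{n_i}$. Fix $\beta>0$ and a vector $\kappa$ of positive integers with $d\equiv|\kappa|-1\geq1$. Put $Q=1-e_1+ct^\kappa$ and
$$c_\nu=\frac{(\beta+1+|\nu|)_d}{\prod_i(\nu_i+1)_{\kappa_i}},\qquad c_\infty=\frac{d^d}{\prod_i\kappa_i^{\kappa_i}},\qquad c^*=\min\Big\{c_\infty,\ \min_{\nu\in\mathcal B}c_\nu\Big\},$$
where $\mathcal B$ is the finite set of integer vectors $\nu$ with $0\leq\nu_i<\kappa_i$ for all $i$. In the lemmas of this section we assume $c>0$.

\begin{lemma}
\label{lem1}
Given $n$, let $m=\min_i\lfloor n_i/\kappa_i\rfloor$ and $\nu=n-m\kappa$. The coefficient of $t^n$ in $Q^{-\beta}$ is
$$\frac{c^m}{m!\,\Gamma(\beta)}\,\Delta^mf(0),\qquad\text{where}\quad f(j)=\frac{j!\,\Gamma(dj+\beta+m+|\nu|)}{c^j\prod_i(\kappa_ij+\nu_i)!}.$$
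It is positive if $m=0$, and it has the sign of $c_\nu-c$ if $m=1$.
\end{lemma}
\begin{proof}
Expanding $Q^{-\beta}=\sum_{l\geq0}(\beta)_l(e_1-ct^\kappa)^l/l!$ shows that the coefficient is
\begin{equation}
\label{coef}
\sum_{k=0}^m\frac{(-c)^k(\beta)_{|n|-dk}}{k!\prod_i(n_i-k\kappa_i)!}.
\end{equation}
Substitute $k=m-j$. When $m=1$ we have $f(1)/f(0)=c_\nu/c$.
\end{proof}

Given $a>0$, consider the increasing nodes $x_j=-1/(j+a)$, $j=0,1,\ldots$. For a sequence $g$, let $g[j;k]$ be the divided difference of the values $g(j),\ldots,g(j+k)$ at $x_j,\ldots,x_{j+k}$. Let $\mathcal C_a$ be the set of sequences with $g[j;k]\geq0$ for all $j,k\geq0$. Formula (\ref{dd}) below is a discrete form of Halphen's classical formula for the derivatives of $x^{k-1}g(1/x)$.

\begin{lemma}
\label{lem2}
We have
\begin{equation}
\label{dd}
g[j;k]=\frac{(j+a)_{k+1}}{k!}\,\Delta^k\left\{(j+a)^{k-1}g(j)\right\}.
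\end{equation}
If $g,h\in\mathcal C_a$, then $gh$ and $e^g$ belong to $\mathcal C_a$, and
$$(gh)[0;k]\geq h(0)\,g[0;k],\qquad (e^g)[0;k]\geq g[0;k].$$
\end{lemma}
\begin{proof}
With $u,v$ ranging over $j,\ldots,j+k$, we have $g[j;k]=\sum_ug(u)/\prod_{v\neq u}(x_u-x_v)$. Inserting $x_u-x_v=(u-v)/((u+a)(v+a))$ gives (\ref{dd}). The claims about $gh$ follow from Leibniz's rule $(gh)[j;k]=\sum_{i=0}^kh[j;i]\,g[j+i;k-i]$. Those about $e^g$ then follow from $e^g=\sum_lg^l/l!$.
\end{proof}

\begin{lemma}
\label{lem3}
Let $\lambda$ be real and let $M$ be a bounded step function on $[a,\infty)$. Define
$$L(j)=\lambda j+\int_a^\infty M(s)\left(\frac1s-\frac1{s+j}\right)ds,\qquad T(p)=\lambda+\int_p^\infty\frac{M(s)\,ds}{s(s+1)}.$$
Assume $T\geq0$ on $[a,\infty)$. Then $L\in\mathcal C_a$. Moreover, $L[0;1]>0$ if $T(a)>0$, and $L[0;k]>0$ for all $k\geq2$ if $T$ is not identically zero.
\end{lemma}
\begin{proof}
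If $\psi$ is smooth and nondecreasing on $[p,\infty)$ and tends to $1$, then integration by parts gives
\begin{equation}
\label{parts}
\lambda+\int_p^\infty\frac{M(s)\psi(s)}{s(s+1)}\,ds=\psi(p)T(p)+\int_p^\infty T(s)\psi'(s)\,ds.
\end{equation}
Let $k\geq1$. As a function of $j$, the quotient $(j+a)^{k-1}/(s+j)$ differs from $(a-s)^{k-1}/(s+j)$ by a polynomial of degree less than $k$. Also $\Delta^k\{1/(s+j)\}=(-1)^kk!/(s+j)_{k+1}$. Hence (\ref{dd}) yields
$$\frac{L[j;k]}{(j+a)_{k+1}}=\lambda+\int_a^\infty\frac{M(s)(s-a)^{k-1}}{(s+j)_{k+1}}\,ds.$$
This is the left side of (\ref{parts}) with $p=a$ and
$$\psi(s)=\frac{s}{s+j}\cdot\frac{s+1}{s+j+1}\prod_{i=2}^k\frac{s-a}{s+j+i}.$$
Each factor is nonnegative, nondecreasing and tends to $1$, so $L[j;k]\geq0$. In particular $L$ is nondecreasing, and $L[j;0]=L(j)\geq L(0)=0$. For the strict inequalities, note that $\psi\equiv1$ when $(j,k)=(0,1)$, and that $\psi'>0$ on $(a,\infty)$ when $k\geq2$.
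\end{proof}

From now on let $\lambda=\log(c_\infty/c)$, and for $s,p>0$ define
$$M_0(s)=\sum_i\lfloor\kappa_is\rfloor-\lfloor s\rfloor-\lfloor ds-\beta\rfloor,\qquad T_0(p)=\lambda+\int_p^\infty\frac{M_0(s)\,ds}{s(s+1)}.$$
Since $|\kappa|=d+1$, the function $M_0$ has period $1$.

\begin{lemma}
\label{lem4}
With the notation of Lemma~\ref{lem1}, assume $m\geq1$. Let $a=(\beta+m+|\nu|)/d$, and define $L$ as in Lemma~\ref{lem3} using
\begin{equation}
\label{M}
M(s)=M_0(s)+\sum_i(\nu_i-\lfloor\kappa_is\rfloor)_+.
\end{equation}
Then $f(j)=(j+a)^{m-1}h(j)e^{L(j)}$ for some $h\in\mathcal C_a$ with $h(0)>0$.
\end{lemma}
\begin{proof}
The ratio of consecutive terms of $f$ is
\begin{equation}
\label{ratio}
\frac{f(j+1)}{f(j)}=e^\lambda\,\frac{(j+1)\prod_{k=0}^{d-1}(j+a+k/d)}{\prod_i\prod_{k=1}^{\kappa_i}\big(j+(\nu_i+k)/\kappa_i\big)},
\end{equation}
with $d+1$ linear factors in both numerator and denominator. For $u>0$ let $N_u(s)$ count the integers $l\geq0$ with $u+l\leq s$. For $u,v>0$ we have
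$$\int_0^\infty\frac{N_u(s)-N_v(s)}{(j+s)(j+s+1)}\,ds=\sum_{l\geq0}\int_{u+l}^{v+l}\frac{ds}{(j+s)(j+s+1)}=\int_u^v\frac{ds}{j+s}=\log\frac{j+v}{j+u}.$$
Pairing the factors in (\ref{ratio}) therefore gives
\begin{equation}
\label{logratio}
\log\frac{f(j+1)}{f(j)}=\lambda+\int_0^\infty\frac{Z(s)-P(s)}{(j+s)(j+s+1)}\,ds,
\end{equation}
where
$$Z(s)=\sum_i(\lfloor\kappa_is\rfloor-\nu_i)_+-\lfloor s\rfloor,\qquad P(s)=\big(\lfloor ds-\beta\rfloor-m+1-|\nu|\big)_+.$$
Here $P(s)$ counts the integers $k\geq0$ with $a+k/d\leq s$. Thus $Z-P=Z$ on $(0,a)$, while $Z-P=M+m-1$ on $[a,\infty)$.

Consider the multiset of all numbers $k/\kappa_i$ with $1\leq i\leq r$ and $k$ an integer greater than $\nu_i$. It contains every positive integer, because $\nu_i<\kappa_i$ for at least one $i$. Delete one copy of each positive integer. Then $Z(s)$ counts the remaining elements that are at most $s$. Let $z_1,\ldots,z_q$ be the remaining elements below $a$, and put
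$$h_1(j)=\prod_{l=1}^q\frac{j+z_l}{j+a}=\prod_{l=1}^q\big(1+(a-z_l)x_j\big).$$
Each factor is positive and is an increasing linear function of $x_j$, so $h_1\in\mathcal C_a$ by Lemma~\ref{lem2}. Since $\Delta\log(j+z)=\int_z^\infty ds/((j+s)(j+s+1))$, the part of the integral in (\ref{logratio}) over $(0,a)$ equals $\Delta\log h_1(j)$. The rest of the right side equals $\Delta L(j)+(m-1)\Delta\log(j+a)$. Hence the factorization holds with $h$ a positive constant multiple of $h_1$.
\end{proof}

\begin{lemma}
\label{lem5}
If $c\leq c^*$, then $T_0\geq0$ on $(0,\infty)$ and $T_0>0$ on $[1,\infty)$.
\end{lemma}
\begin{proof}
First let $0<p<1$ and $\nu_i=\lfloor\kappa_ip\rfloor$, so that $\nu\in\mathcal B$. Apply (\ref{logratio}) with $n=\kappa+\nu$, $m=1$ and $j=0$. For $s<p$ we have $Z(s)=0$, so $Z(s)-P(s)\leq0$. For $s\geq p$ we have
$$Z(s)=\sum_i\lfloor\kappa_is\rfloor-|\nu|-\lfloor s\rfloor,\qquad P(s)\geq\lfloor ds-\beta\rfloor-|\nu|,$$
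so $Z(s)-P(s)\leq M_0(s)$. It follows that $T_0(p)\geq\log(c_\nu/c)\geq0$. By continuity, $T_0\geq0$ on $(0,1]$.

Next, the periodicity of $M_0$ and (\ref{parts}) with $\psi(s)=s/(s+2)$ give
\begin{equation}
\label{avg}
T_0(p+1)=\frac{p}{p+2}\,T_0(p)+\int_p^\infty\frac{2\,T_0(s)}{(s+2)^2}\,ds,\qquad p>0.
\end{equation}
The right side is a weighted average of $T_0$ over $[p,\infty)$, with total weight $1$. At infinity $T_0$ tends to $\lambda\geq0$. If $T_0$ took a negative value, it would therefore attain a negative global minimum at some point $p+1>1$. By (\ref{avg}) it would be constant on $[p,\infty)$, contradicting $\lambda\geq0$. Thus $T_0\geq0$.

Finally, $M_0=\lceil\beta\rceil>0$ immediately to the right of every integer, so $T_0$ is strictly decreasing there. Hence $T_0$ does not vanish identically on any half-line, and (\ref{avg}) shows that $T_0>0$ on $(1,\infty)$. As $T_0$ decreases to the right of $1$, we also have $T_0(1)>0$.
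\end{proof}

\begin{theorem}
\label{thm1}
Let $\beta>0$ and let $c$ be real. All Taylor coefficients of $(1-e_1+ct^\kappa)^{-\beta}$ at the origin are nonnegative if and only if $c\leq c^*$. In that case the only coefficients that vanish are those of $t^{\kappa+\nu}$ with $\nu\in\mathcal B$ and $c_\nu=c$.

In particular, for $r\geq2$ the coefficients of $(1-e_1+ce_r)^{-\beta}$ are all nonnegative if and only if (\ref{grz}) holds, and then only the coefficient of $t_1\cdots t_r$ can vanish.
\end{theorem}
\begin{proof}
If $c\leq0$, every sum (\ref{coef}) is positive. Suppose $0<c\leq c^*$, and let $n,m,\nu$ be as in Lemma~\ref{lem1}. That lemma disposes of the case $m=0$, and of the case $m=1$ with $\nu\in\mathcal B$. In the remaining cases we show that $\Delta^mf(0)>0$.

Take $a,M,L,h$ from Lemma~\ref{lem4} and $T$ from Lemma~\ref{lem3}. By (\ref{M}) and Lemma~\ref{lem5} we have $T\geq T_0\geq0$ on $[a,\infty)$, so $L\in\mathcal C_a$. Lemmas~\ref{lem2} and~\ref{lem4} now give
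$$\frac{(a)_{m+1}}{m!}\,\Delta^mf(0)=(he^L)[0;m]\geq h(0)\,L[0;m].$$
If $m\geq2$, then $L[0;m]>0$ by Lemma~\ref{lem3}, since $T_0>0$ on $[1,\infty)$. If $m=1$ and $\nu\notin\mathcal B$, we need $T(a)>0$. For $a\geq1$ this follows from $T_0(a)>0$. For $a<1$, some $\nu_i\geq\kappa_i$, so $M>M_0$ on $[a,1)$ and $T(a)>T_0(a)\geq0$.

Conversely, if $c>c_\nu$ for some $\nu\in\mathcal B$, then the coefficient of $t^{\kappa+\nu}$ is negative by Lemma~\ref{lem1}. Suppose $c>c_\infty$, so that $\gamma\equiv c\prod_i\kappa_i^{\kappa_i}>d^d$. Setting $t_i=\kappa_is$ turns $Q$ into $g(s)=1-(d+1)s+\gamma s^{d+1}$, whose minimum over $s\geq0$ is $1-d\gamma^{-1/d}>0$. The series $g^{-\beta}$ has finite radius of convergence, because $g$ has complex zeros, but it has no singularity on the positive axis. By Pringsheim's theorem it has a negative coefficient, and hence so does $Q^{-\beta}$.

For the last assertion take $\kappa=(1,\ldots,1)$. Then $d=r-1$, $\mathcal B=\{0\}$, $c_0=(\beta+1)_{r-1}$ and $c_\infty=(r-1)^{r-1}$.
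\end{proof}

{\bf Remark.} For $\beta=1$ and $r\geq4$ the right side of (\ref{grz}) is $r!$. We thus obtain the GRZ conjecture for all $r\geq4$ at once, with exactly one zero coefficient. For $r\geq3$, the extreme value $c=(r-1)^{r-1}$ is admissible precisely when $\beta$ is at least the positive root of $(\beta+1)_{r-1}=(r-1)^{r-1}$. For $r=3$ this root is the Askey--Gasper exponent $(\sqrt{17}-3)/2$.

\section{Proof of Two Conjectures in Four Variables}
In this section $r=4$ and $F=1/(1-e_1+be_3+ce_4)$ with $b,c\geq0$. We use the following result of Straub and Zudilin (2015, Examples 4.2 and 4.5), which they obtained with computer algebra: for $(b,c)=(2,4)$ and $(b,c)=(64/27,0)$, the coefficient of $e_4^m$ in $F$ is positive for every $m\geq0$. They observed that a reduction to the diagonal would then prove both conjectures. We supply that reduction by means of first-order differential identities, a device used by Gillis, Reznick and Zeilberger (1983) in three variables.

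Let $\partial_i=\partial/\partial t_i$ and $\theta_i=t_i\partial_i$. Let $F_n$ be the coefficient of $t^n$; it is symmetric in $n$, and is zero if an entry of $n$ is negative. Write $u_N$ for $F_n$ when $|n|=N$ and the entries of $n$ differ by at most one. Put
$$v_m=F_{m+1,m,m,m-1},\qquad w_m=F_{m,m,m,m-2},\qquad E_m=(m+1)u_{4m+1}-(2m+1)u_{4m}.$$
Note that $E_0=0$.

\begin{lemma}
\label{lem6}
If $u_N>0$ and $F_n\geq0$ for all $|n|<N$, then $F_n>0$ for all $|n|=N$. Moreover, for $m\geq0$,
\begin{align}
4u_{4m+3}&=u_{4m+4}+4bu_{4m+1}+cu_{4m},\label{r1}\\
(4m+3)u_{4m+2}&=(m+1)u_{4m+3}+(2m+1)bu_{4m}+2mbv_m+mcu_{4m-1},\label{r2}\\
2(m+1)v_m&=E_m+(4m+1)bu_{4m-2}+mcu_{4m-3},\label{r3}\\
w_{m+1}&=u_{4m+3}-3u_{4m+2}+bu_{4m}+3bv_m+cu_{4m-1}.\label{r4}
\end{align}
\end{lemma}
\begin{proof}
Write $1/F=A-B(t_1+t_2)+Ct_1t_2$, where
$$A=1-t_3-t_4,\qquad B=1-bt_3t_4,\qquad C=b(t_3+t_4)+ct_3t_4.$$
From $\partial_1F=(B-Ct_2)F^2$ and $\partial_2F=(B-Ct_1)F^2$ we get
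\begin{align}
(\partial_1-\partial_2)F&=(C/B)(\theta_1-\theta_2)F,\label{d1}\\
A\,\partial_1F&=B(\theta_1+\theta_2+1)F-Ct_2(\theta_2+1)F.\label{d2}
\end{align}
The series $C/B$ involves only $t_3,t_4$ and has nonnegative coefficients. For $i>j$ and $i+j+k+l=N-1$, the hypothesis and (\ref{d1}) therefore give
$$(i+1)F_{i+1,j,k,l}\geq(j+1)F_{i,j+1,k,l}.$$
By symmetry we may repeat this step as long as two entries differ by two or more, and each step lowers the sum of their squares. So every $F_n$ with $|n|=N$ is at least a positive multiple of $u_N$.

To obtain (\ref{r2}) and (\ref{r3}), compare the coefficients of $e_4^mt_3t_4$ and of $e_4^m$ in (\ref{d2}). To obtain (\ref{r1}) and (\ref{r4}), compare those of $e_4^{m+1}$ and of $e_4^mt_1t_2t_3$ in $(1-e_1+be_3+ce_4)F=1$.
\end{proof}

\begin{lemma}
\label{lem7}
Let $m\geq1$. If $(b,c)=(2,4)$, then $E_m=2mu_{4m-1}$. If $(b,c)=(64/27,0)$, then
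\begin{equation}
\label{E}
11E_m=6mu_{4m}+6bu_{4m-2}+6b^2(m-1)u_{4m-4}+9b^2E_{m-1}.
\end{equation}
\end{lemma}
\begin{proof}
We have $\sum_i\partial_ie_k=(5-k)e_{k-1}$, $\sum_i\theta_ie_k=ke_k$ and $\sum_it_i\theta_ie_k=e_1e_k-(k+1)e_{k+1}$. These show that the operator $\sum_i(1-2t_i-2t_i^2)\partial_i$ multiplies $1-e_1+2e_3+4e_4$ by $-(4+2e_1)$. In the first case we therefore have
$$\sum_i\big(\partial_i-2\theta_i-2t_i(\theta_i+1)\big)F=4F,$$
and the coefficient of $e_4^m$ gives $E_m=2mu_{4m-1}$.

In the second case put $y_i=8t_i/3-1$, so that $8/F=2e_2(y)+e_3(y)$; compare Huang (2017). Define
\begin{align*}
K_i&=y_i\Big(y_i\frac{\partial}{\partial y_i}+1\Big)=\tfrac83t_i(\theta_i+1)-(2\theta_i+1)+\tfrac38\partial_i,\qquad K=\sum_iK_i,\\
H&=2+\sum_iy_i\frac{\partial}{\partial y_i}=2+\sum_i\big(\theta_i-\tfrac38\partial_i\big).
\end{align*}
With $G=F^2/8$, differentiation gives
$$HF=-e_3(y)G,\qquad K_iF=\big(2e_3(y)+e_4(y)-2e_4(y)/y_i\big)G.$$
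Hence $(K+6H)F=4y_1y_2y_3y_4G$ and $(K-2H-4K_1)F=8y_2y_3y_4G$. It follows that $y_1(K-2H-4K_1)F=2(K+6H)F$, that is,
$$\tfrac83t_1(K-2H-4K_1)F=(3K+10H-4K_1)F.$$
Comparing the coefficients of $(t_1t_2t_3t_4)^m$ and using $9b=64/3$, we find
\begin{multline}
\label{S}
9b\big(mu_{4m-2}-(m-1)w_m-(m+1)u_{4m-1}\big)-mu_{4m}+9(m+1)v_m\\
=9bmu_{4m-1}-12E_m.
\end{multline}
Eliminating $v_{m-1}$ between (\ref{r2}) and (\ref{r4}), both taken at $m-1$, gives
$$2(m-1)w_m=(6m+3)u_{4m-2}-(m+2)u_{4m-1}-(4m-1)bu_{4m-4}.$$
Substituting this and (\ref{r3}) into (\ref{S}) gives
$$33E_m=2mu_{4m}+9b\big(3mu_{4m-1}+2u_{4m-2}-(4m-1)bu_{4m-4}\big).$$
Finally, (\ref{r1}) at $m-1$ shows that $mu_{4m-1}=mu_{4m}/4+bE_{m-1}+(2m-1)bu_{4m-4}$, and (\ref{E}) follows.
\end{proof}

\begin{theorem}
\label{thm2}
In four variables, all Taylor coefficients of $(1-e_1+2e_3+4e_4)^{-1}$ and of $(1-e_1+\frac{64}{27}e_3)^{-1}$ are positive.
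\end{theorem}
\begin{proof}
We show by induction on $m$ that $E_m\geq0$ and that $F_n>0$ for $|n|\leq4m+3$. Assume this for all smaller $m$. By the result of Straub and Zudilin, $u_{4m}$ and $u_{4m+4}$ are positive. By Lemma~\ref{lem6}, all coefficients of degree $4m$ are positive, so $v_m\geq0$. Lemma~\ref{lem7}, or $E_0=0$ when $m=0$, gives $E_m\geq0$, and hence $u_{4m+1}>0$. Now (\ref{r1}) gives $u_{4m+3}>0$, and then (\ref{r2}) gives $u_{4m+2}>0$. Applying Lemma~\ref{lem6} with $N=4m+1$, $4m+2$ and $4m+3$ in turn completes the induction.
\end{proof}

{\bf Remark.} Straub and Zudilin (2015) ask more generally when positivity of the diagonal implies positivity for the reciprocal of a symmetric multiaffine polynomial. We do not answer that question in general, since Lemma~\ref{lem7} depends on the two particular choices of $(b,c)$.

\end{document}
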